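\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\a{{\mathfrak{a}}} \def\b{{\mathfrak{b}}}
\def\m{{\mathfrak{m}}} \def\n{{\mathfrak{n}}}
\def\Q{{\mathbb{Q}}} \def\F{{\mathbb{F}}}
\def\fpt{{\mathrm{c}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{On F-pure thresholds close to the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 14B05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Takagi and Watanabe on
$d$-dimensional local rings whose maximal ideal has F-pure threshold
close to $d$. Every upper bound is obtained by evaluating a splitting
of Frobenius on one element. The proof uses neither local cohomology
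nor inversion of adjunction, and it gives the correct form of the
characterization of the value $d-1$ over residue fields which are not
algebraically closed.
\end{abstract}

\maketitle

\section*{Introduction}
Let $(R,\m,k)$ be an F-finite F-pure normal local ring of dimension
$d$ with $k$ infinite. Takagi and Watanabe introduced the F-pure
threshold $\fpt(\m)$ and showed in \cite[Theorem 2.7]{TW} that large
values of it are very restrictive. Only regular rings have
$\fpt(\m)>d-1$. Among Cohen-Macaulay $\Q$-Gorenstein rings, those of
index $r\ge 2$ have $\fpt(\m)\le d-1-1/r$, and the value $d-1$ is taken
exactly by the singularities having a node as a curve section.

Their proof of the first statement is elementary, and we keep it. For
the bound $d-1-1/r$, they translate splittings into the injectivity of
Frobenius maps $H^d_\m(\omega_R)\to H^d_\m(\omega_R^{(q)})$, using a
criterion from \cite{T}. The same criterion, together with a normal
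form for double points, gives one direction of the last statement. The
other direction combines the threshold of Du Val singularities with a
restriction theorem \cite[Proposition 4.3]{TW}, which rests on the
inversion of adjunction argument of Hara and Watanabe
\cite[Theorem 4.9]{HW}. The closest later work known to us is that of
Singh, Takagi and Varbaro \cite[Section 3]{STV}, who generalize the
first two statements by means of a second threshold defined on local
cohomology.

In this paper we show that none of this machinery is needed. If a
splitting $\varphi$ sends $u$ to $1$, then
$$z=\varphi(uz^q)$$
for every $z$, so a containment for $uz^q$ yields one for $z$. Taking
$z$ in $\m$, in $\m\omega_R$ and in $\m^2$ gives the regularity
criterion, the bound $d-1-1/r$ and the reduction to hypersurfaces.
Taking for $z$ the equation of the hypersurface gives an exact formula
for the threshold, from which both directions of the last statement are
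read off at once.

Several ingredients are borrowed. The use of a reduction of $\m$, the
two properties of $\omega_R$ that we need, the passage from Gorenstein
rings to hypersurfaces and the auxiliary bound $d-3/2$ all come from
\cite{TW}; the first of these goes back to the tight closure proof of
the Brian\c{c}on--Skoda theorem \cite{HH}. A computation related to our
Proposition \ref{upper}, made with the trace map, appears in
\cite[Lemma 3.3]{STV}. Proposition \ref{formula} is a known form of
Fedder's criterion \cite{F} (see \cite[Section 3]{DNS}), which we prove
directly.

In section 1 we fix notation and state the textbook facts that we use.
Section 2 contains the whole proof (Theorem \ref{main}). In section 3
we show by examples that the last statement, as worded in \cite{TW},
needs two corrections: regular rings must be excluded, and the branches
of the node need not be defined over $k$. These are the only
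differences between Theorem \ref{main} and \cite[Theorem 2.7]{TW}.

\section{Preliminaries}
Throughout, $(R,\m,k)$ is an F-finite F-pure normal local ring of
characteristic $p>0$ and dimension $d\ge 1$, the field $k$ is infinite,
and $q$ denotes a power of $p$. We put $S=k[[X_0,\dots,X_d]]$ and
$\n=(X_0,\dots,X_d)$.

\subsection{F-pure threshold}
A \emph{$q^{-1}$-linear map} on a ring $A$ is an additive map
$\varphi\colon A\to A$ with $\varphi(a^qb)=a\varphi(b)$. For reduced
$A$, this is the same thing as an $A$-linear map $A^{1/q}\to A$. It
extends to every localization of $A$, and
$\varphi(I^{[q]}\b)=I\varphi(\b)$ for all ideals $I$ and $\b$. We call
$u\in A$ \emph{$q$-split} if $\varphi(u)=1$ for some such $\varphi$.

\begin{dfn}
Let $\nu(q)$ be the largest $n$ for which $\m^n$ contains a $q$-split
element. The \emph{F-pure threshold} $\fpt(\m)$ is the supremum of the
numbers $t\ge0$ such that $\nu(q)\ge\lfloor t(q-1)\rfloor$ for all
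large $q$. In other words,
$$\fpt(\m)=\liminf_{q\to\infty}\nu(q)/q.$$
\end{dfn}

The number $\nu(q)$ is the same for $R$ and $\widehat R$. Indeed,
$\nu(q)\ge n$ means that the evaluation map
$\mathrm{Hom}_R(R^{1/q},R)\otimes_R(\m^n)^{1/q}\to R$ is onto, and the
formation of this map of finite modules commutes with completion.

Since $k$ is F-finite, $S^{1/q}$ is a finite free $S$-module. Hence
every element of $S\setminus\n^{[q]}$ is $q$-split, and every
$q^{-1}$-linear map on a quotient of $S$ lifts to one on $S$.

\subsection{Reductions, canonical modules and nodes}
As $k$ is infinite, $\m$ has a reduction $J$ generated by $d$ elements
\cite{NR}, which we fix. Thus there is an $n_0$ with
$\m^{n+n_0}\subset J^n$ for all $n$, and the pigeonhole principle gives
\begin{equation}\label{pigeon}
\m^{dq+n_0}\subset J^{dq}\subset J^{[q]}.
\end{equation}

A nonzero ideal $\a\subseteq R$ is \emph{divisorial} if
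$\a=\bigcap_P\a R_P$, where $P$ runs over the primes of height one. We
then write $\a^{(n)}=\bigcap_P\a^nR_P$. The canonical module $\omega_R$
is isomorphic to a divisorial ideal $\a$, and $R$ is
\emph{$\Q$-Gorenstein of index $r$} if $r$ is the least positive
integer with $\a^{(r)}$ principal. If $R$ is Cohen-Macaulay, then
$\omega_R/J\omega_R$ is the canonical module of $R/J$, and so is a
faithful $R/J$-module \cite[Theorems 3.3.4 and 3.3.5]{BH}.

A binary quadratic form is \emph{nondegenerate} if its discriminant is
nonzero, that is, if it is a product of two independent linear forms
over $\overline k$. A \emph{node} is a ring isomorphic to
$k[[X,Y]]/(g)$, where $g$ has order two and nondegenerate quadratic
part. If this quadratic part factors over $k$, then the factorization
lifts to $g$ degree by degree, and the node is isomorphic to
$k[[X,Y]]/(XY)$. This always happens when $k$ has no separable
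quadratic extension.

\section{F-pure threshold of the maximal ideal}

We first apply a splitting to an element of a divisorial ideal.

\begin{prop}\label{upper}
Let $\a\subseteq R$ be a divisorial ideal, and let $r,s$ be positive
integers with $\fpt(\m)>d-s/r$. If $z\in\a$ and $z^r\in\m^s\a^{(r)}$,
then $z\in J\a$. In particular, taking $\a=R$ and $r=1$, the inequality
$\fpt(\m)>d-s$ implies $\m^s\subset J$.
\end{prop}

\begin{proof}
Take $q$ so large that $\nu(q)+s\lfloor q/r\rfloor\ge dq+n_0$, and
choose $u\in\m^{\nu(q)}$ and a $q^{-1}$-linear map $\varphi$ with
$\varphi(u)=1$. We have the standard inclusion
$\varphi(\a^{(q)})\subset\a$: at a prime $P$ of height one,
$\a R_P=aR_P$ is principal and $\varphi(a^qR_P)\subset aR_P$. Since
$z^q\in\m^{s\lfloor q/r\rfloor}\a^{(q)}$, it follows from
\eqref{pigeon} that
\[
z=\varphi(uz^q)\in\varphi(J^{[q]}\a^{(q)})\subset J\a.\qedhere
\]
\end{proof}

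Next we apply a splitting to the equation of a hypersurface.

\begin{prop}\label{formula}
Suppose that $\widehat R=S/(f)$. Let $\theta(q)$ be the least degree of
a monomial which occurs in $f^{q-1}$ and is not in $\n^{[q]}$. Then
$$\nu(q)=(d+1)(q-1)-\theta(q).$$
\end{prop}

\begin{proof}
We claim that $u\in S$ is $q$-split in $S/(f)$ if and only if
$uf^{q-1}\notin\n^{[q]}$. If $uf^{q-1}\notin\n^{[q]}$, choose a
$q^{-1}$-linear map $\psi$ on $S$ with $\psi(uf^{q-1})=1$. Then
$a\mapsto\psi(af^{q-1})$ preserves $(f)$ and sends $u$ to $1$.
Conversely, a $q^{-1}$-linear map on $S/(f)$ sending $u$ to $1$ lifts
to a map $\varphi$ on $S$ such that $\varphi(fS)\subset fS$ and
$\varphi(u)$ is a unit. If $uf^{q-1}$ were in $\n^{[q]}$, we would get
$$f\varphi(u)=\varphi(uf^q)\in\varphi(\n^{[q]}f)\subset\n f,$$
which is absurd. This proves the claim.

Since $R$ is F-pure, the case $u=1$ shows that $\theta(q)$ is defined.
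The monomials outside $\n^{[q]}$ are the divisors of
$(X_0\cdots X_d)^{q-1}$. Therefore $\n^nf^{q-1}\not\subset\n^{[q]}$
exactly when $n+\theta(q)\le(d+1)(q-1)$.
\end{proof}

\begin{thm}[{cf. \cite[Theorem 2.7]{TW}}]\label{main}
Let $(R,\m,k)$ be an F-finite F-pure normal local ring of dimension
$d\ge1$, with $k$ infinite.
\begin{enumerate}
\item If $R$ is regular, then $\fpt(\m)=d$. Otherwise
$\fpt(\m)\le d-1$.
\item If $R$ is Cohen-Macaulay and $\Q$-Gorenstein, and its index $r$
is at least two, then $\fpt(\m)\le d-1-1/r$.
\item For $R$ Cohen-Macaulay and $\Q$-Gorenstein, the following are
equivalent.
\begin{enumerate}
\item $\fpt(\m)=d-1$.
\item $R$ is not regular, and
$\widehat R/(x_1,\dots,x_{d-1})\widehat R$ is a node for some regular
sequence $x_1,\dots,x_{d-1}\in\m$.
\end{enumerate}
If $k$ has no separable quadratic extension, for instance if
$k=\overline k$, then the node in \textup{(b)} is isomorphic to
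$k[[X,Y]]/(XY)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $R$ is regular, Proposition \ref{formula} with $f=X_0$ gives
$\nu(q)=d(q-1)$. If $\fpt(\m)>d-1$, Proposition \ref{upper} gives
$\m=J$, so $R$ is regular.

(2) Let $\a\cong\omega_R$ be a divisorial ideal. It is not invertible,
so neither is $\a^r$. Thus $\a^r$ is strictly smaller than the
principal ideal $\a^{(r)}$, that is, $\a^r\subset\m\a^{(r)}$. Since $R$
is not regular, $\m\ne J$. As $\a/J\a$ is faithful over $R/J$, there is
an element $z\in\m\a\setminus J\a$. It satisfies
$z^r\in\m^{r+1}\a^{(r)}$, so $\fpt(\m)\le d-(r+1)/r$ by Proposition
\ref{upper}.

(3) Each of the two conditions forces $R$ to have embedding dimension
$d+1$. This is clear for (b). Under (a), the ring $R$ is Gorenstein and
not regular by (2) and (1), and $\m^2\subset J$ by Proposition
\ref{upper}. So $\m/J$ lies in the one-dimensional socle of $R/J$, and
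$\m$ has $d+1$ generators. As $\widehat R$ is Cohen-Macaulay and $S$ is
factorial, we may therefore assume that $\widehat R=S/(f)$ with
$f\in\n^2$. Let $Q$ be the quadratic part of $f$, possibly zero.

Elements $x_1,\dots,x_{d-1}\in\m$ which are independent in
$\m/\m^2=\n/\n^2$ define a plane $\Pi\subset k^{d+1}$, and every plane
arises in this way. The quotient of $\widehat R$ by them is
$k[[X,Y]]/(g)$, where $g\in(X,Y)^2$ has quadratic part $Q|_\Pi$.
Moreover, any $d-1$ elements which cut out a node are independent in
$\m/\m^2$ and form a regular sequence, since a node has embedding
dimension two and dimension one. So (b) says precisely that $Q$ is
nondegenerate on some plane. In computing $\theta(q)$ we may extend the
coefficients to $\overline k$, and we note that $\n^{[q]}$ does not
depend on the coordinates.

Suppose that (b) holds. In suitable linear coordinates over
$\overline k$, we have $Q\equiv X_0X_1$ modulo $(X_2,\dots,X_d)$. Then
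$(X_0X_1)^{q-1}$ occurs in $f^{q-1}\in\n^{2(q-1)}$. Hence
$\theta(q)=2(q-1)$, and $\fpt(\m)=d-1$ by Proposition \ref{formula}.

Suppose that (b) fails. If $p$ is odd, a diagonalization of $Q$ has at
most one nonzero term. If $p=2$, then $Q$ has no term $X_iX_j$ with
$i\ne j$. In both cases $f=\ell^2+h$ over $\overline k$, where $\ell$
is a linear form, possibly zero, and $h\in\n^3$. Since
$\ell^q\in\n^{[q]}$, the power $f^{q-1}$ is congruent modulo $\n^{[q]}$
to a linear combination of the products $\ell^{2i}h^{q-1-i}$ with
$2i\le q-1$. These have order at least $3(q-1)-i\ge\frac52(q-1)$. Hence
$\theta(q)\ge\frac52(q-1)$, and $\fpt(\m)\le d-3/2$ by Proposition
\ref{formula}. So (a) fails.

The last assertion was noted in section 1.
\end{proof}

\section{Nodes vs. split nodes}

In \cite[Theorem 2.7 (3)]{TW}, the place of (b) is taken by the
existence of a regular sequence with
\begin{equation}\label{split}
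\widehat R/(x_1,\dots,x_{d-1})\widehat R\cong k[[X,Y]]/(XY).
\end{equation}
By Theorem \ref{main}, this implies $\fpt(\m)=d-1$ whenever $R$ is not
regular, and it follows from $\fpt(\m)=d-1$ whenever $k$ has no
separable quadratic extension. Neither implication holds without
restriction.

\begin{eg}
The regular ring $R=k[[X,Y]]$ satisfies \eqref{split} with $x_1=XY$,
but $\fpt(\m)=2=d$. The proof in \cite{TW} tacitly assumes that $R$ is
not regular.
\end{eg}

\begin{eg}
Let $p$ be odd, $k=\F_p(\alpha,\beta)$ a rational function field, and
$$R=k[[X_0,X_1,X_2]]/(Q),\qquad Q=X_0^2+\alpha X_1^2+\beta X_2^2.$$
This is a normal Gorenstein ring of dimension two. Since $Q$ is
nondegenerate on the plane $X_2=0$, we have $Q^{q-1}\notin\n^{[q]}$.
The claim in the proof of Proposition \ref{formula}, which does not use
F-purity, shows that $R$ is F-pure. The formula then gives
$\fpt(\m)=1=d-1$.

The form $Q$ has no nontrivial zero over $k$. Indeed, for
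$a_0,a_1,a_2\in\F_p[\alpha,\beta]$, the leading monomials of the
nonzero terms among $a_0^2$, $\alpha a_1^2$, $\beta a_2^2$ have
distinct exponent vectors modulo $2$ and cannot cancel. So the
restriction of $Q$ to every plane is irreducible. For
$x\in\m\setminus\m^2$, the associated graded ring of $R/xR$ is
therefore a domain, and so is $R/xR$. For $x\in\m^2$, the ring $R/xR$
has embedding dimension three. Hence \eqref{split} holds for no $x$.
\end{eg}

\begin{rmk}
The proof of Theorem \ref{main} (3) locates the discrepancy exactly.
Over any $k$, a ring satisfying (a) and (b) satisfies \eqref{split} if
and only if $Q$ restricts on some plane to a product of two independent
linear forms over $k$.
\end{rmk}

\begin{thebibliography}{DNS}

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition,
Cambridge Stud. Adv. Math. 39, Cambridge University Press, 1998.

\bibitem[DNS]{DNS}
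A.~De~Stefani, L.~N\'u\~nez-Betancourt and I.~Smirnov,
\emph{The defect of the F-pure threshold}, arXiv:2501.13613.

\bibitem[F]{F}
R.~Fedder, \emph{F-purity and rational singularity},
Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[HW]{HW}
N.~Hara and K.-i.~Watanabe, \emph{F-regular and F-pure rings vs. log
terminal and log canonical singularities},
J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[HH]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and
the Brian\c{c}on--Skoda theorem},
J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[NR]{NR}
D.~G.~Northcott and D.~Rees, \emph{Reductions of ideals in local
rings}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 145--158.

\bibitem[STV]{STV}
A.~K.~Singh, S.~Takagi and M.~Varbaro, \emph{A Gorenstein criterion for
strongly F-regular and log terminal singularities},
Int. Math. Res. Not. IMRN 2017, no.~21, 6484--6522; arXiv:1603.08422.

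\bibitem[T]{T}
S.~Takagi, \emph{F-singularities of pairs and inversion of adjunction
of arbitrary codimension}, Invent. Math. \textbf{157} (2004), 123--146.

\bibitem[TW]{TW}
S.~Takagi and K.-i.~Watanabe, \emph{On F-pure thresholds},
J. Algebra \textbf{282} (2004), 278--297. Numbering and wording refer
to arXiv:math/0312486.

\end{thebibliography}

\end{document}
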